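\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title{Crossing Arcs of Alternating Knots on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much of the local geometry of a hyperbolic knot can be read from an alternating projection on a surface. Thistlethwaite conjectured that the crossing arcs of alternating knots have universally bounded length. We show that the corresponding statement on surfaces is false: there are weakly generalized alternating knots in $S^3$, with at most 56 sides to each region, that have arbitrarily long crossing arcs.

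We also show that, when regions have bounded size, long crossing arcs are the only obstruction to uniform control of the cusps and checkerboard surfaces. A bound on their length makes the surfaces uniformly quasifuchsian and determines each cusp up to bounded distortion. The constants do not depend on the ambient manifold, the genus, or the number of crossings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The hyperbolic metric on a knot complement is unique, so every one of its features is determined by the knot. Recovering these features from a diagram is difficult, and the most complete results concern alternating diagrams. Menasco \cite{Men} decided which of them give hyperbolic links. Lackenby \cite{Lac} estimated the volume by the twist number, and Lackenby and Purcell \cite{LP} did the same for the cusp volume.

Much of this theory survives when the projection sphere is replaced by a surface $F$ in a 3-manifold $Y$. For weakly generalized alternating links, Howie and Purcell \cite{HP} gave a hyperbolicity criterion and a lower bound on volume. Bavier \cite{Bav} bounded the cusp volume of such knots in terms of the twist number and $\chi(F)$. On the other hand, Kalfagianni and Purcell \cite{KP} showed that the twist number does not bound the volume from above.

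These estimates concern totals over the whole diagram. One would like to know whether they hold locally, with each crossing contributing a standard piece of geometry. The basic local quantity is the length of a \emph{crossing arc}, the short vertical arc between the two strands at a crossing. As recorded in \cite{LP}, Thistlethwaite conjectured that in alternating knots these lengths are universally bounded. Lackenby and Purcell observe that this would imply their theorem, which they offer as evidence for the conjecture. Bavier's theorem gives the same kind of evidence on surfaces.

In this paper we show that on surfaces there is no such bound, even in $S^3$ and even when the diagram has bounded combinatorics. The terms below are defined in Section 2.

\begin{thm}\label{thm:long}
For every $\ell>0$ there is a hyperbolic knot $K\subset S^3$, with a weakly generalized alternating projection $\pi(K)$ on a Heegaard surface $F$, such that:
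\begin{enumerate}
\item $\pi(K)$ is weakly twist reduced, $e(\pi(K),F)\ge 6$ and $r(\pi(K),F)\ge 6$;
\item every region of $\pi(K)$ is a disk with at most $56$ sides;
\item some crossing arc has length greater than $\ell$ with respect to the maximal cusp.
\end{enumerate}
\end{thm}

These knots satisfy all the hypotheses of Bavier's theorem. Our second result, which is also the main tool for the first, says that short crossing arcs force uniform geometry at all scales.

\begin{defn}
A weakly generalized alternating projection $\pi(K)\subset F$ of a link $K\subset Y$ is \emph{$(n,\ell)$-bounded} if $Y\setminus K$ is hyperbolic, $e(\pi(K),F)>2$, $r(\pi(K),F)>4$, every region is a disk with at most $n$ sides, and every crossing arc has length at most $\ell$.
\end{defn}

\begin{thm}\label{thm:qf}
For all $n$ and $\ell$ there is a constant $C$ with the following property. Given an $(n,\ell)$-bounded projection, give either checkerboard surface the hyperbolic metric in which its regions are regular ideal polygons. Then its universal cover is $C$-quasi-isometrically embedded in $\bH^3$, and its limit set is a $C$-quasicircle.
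\end{thm}

Checkerboard surfaces were shown to be quasifuchsian by Adams \cite{Ad}, by Futer, Kalfagianni and Purcell \cite{FKP}, and on surfaces by Howie and Purcell \cite{HP}. The new point is that $C$ is independent of $Y$, of $F$ and of the number of crossings, with no assumption of high twisting. Throughout the paper, $C\ge1$ denotes a constant depending only on $n$ and $\ell$, whose value may change from line to line.

\subsection{Cusp Volumes and Slope Lengths}
Under the same hypothesis, the cusp estimates of \cite{LP,Bav} hold for each component separately, and the diagram determines the shape of the cusp as well.

\begin{cor}\label{cor:cusp}
Let $J$ be a component of a link with an $(n,\ell)$-bounded projection, and suppose that $J$ passes $c$ times through crossings. Then the maximal cusp of $J$ has volume between $c/C$ and $Cc$. If a slope $\sigma$ on this cusp has intersection numbers $a,b\ge0$ with the boundaries of the two checkerboard surfaces, then its length lies between $(a+b)/C$ and $C(a+b)$.
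\end{cor}

\subsection{Short Geodesics}
The short geodesics must also stay away from the diagram.

\begin{cor}\label{cor:short}
For an $(n,\ell)$-bounded projection, every closed geodesic of length less than $1/C$ is homotopic in $Y\setminus K$ into $Y\setminus N(F)$. If $F=S^2$, there are no such geodesics.
\end{cor}

\subsection{Alternating Links on the Sphere}
For a usual alternating diagram we obtain a distance formula. Let $R(v,v')$ be the effective resistance between crossings $v$ and $v'$, when each edge of the diagram is a unit resistor. Define a weighted graph $\cG$ whose vertices are the lifts of the crossing arcs to the universal cover. Two lifts that lie on a common checkerboard polyhedron, over crossings $v$ and $v'$, are joined by an edge of length $1+R(v,v')$. Two lifts that end on a common lift of a cusp are joined by an edge of length $\log(2+m)$, where $m$ is the least number of faces crossed by a path between them. This graph depends only on the diagram.

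\begin{thm}\label{thm:sphere}
For an $(n,\ell)$-bounded projection on $S^2\subset S^3$, the geodesic midpoints $x_e,x_{e'}\in\bH^3$ of any two lifted crossing arcs satisfy
\[
\tfrac1C\, d_{\cG}(e,e')-C\le d(x_e,x_{e'})\le C\,d_{\cG}(e,e').
\]
\end{thm}

We stress that the positive results assume both bounds, $n$ and $\ell$. We neither prove nor use Thistlethwaite's conjecture on the sphere. Any universal length bound there would remove the dependence on $\ell$, while Theorem \ref{thm:long} shows that no such bound is available in general. We do not treat regions of unbounded size.

\subsection{Organization and outline}
Section 2 contains definitions and states the estimates that we need. In Section 3 we prove Theorem \ref{thm:long}, assuming these estimates. We build a diagram which, if its crossing arcs were short, would force the sphere at infinity to contain too many chains of too few small disks. The contradiction is a length--area argument in the style of Rodin and Sullivan \cite{RS}. It is suggested by the lower bounds for conformal dimension that go back to Pansu \cite{Pan}.

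Sections 4--6 prove Theorem \ref{thm:qf} and its corollaries. Section 4 studies the square complex dual to the checkerboard surfaces. On the sphere this is the Dehn complex, whose non-positive curvature is well known; see \cite{Wise,SS} and the account there of the work of Aitchison, Rubinstein and Agol. In Section 5 a degree argument turns upper bounds on lengths into lower bounds. The passage from upper to lower bounds is analogous to that from \cite{Min} to \cite{BCM}, though the method is different. Section 7 proves Theorem \ref{thm:sphere}.

\section{Definitions}

\subsection{Weakly Generalized Alternating Links}
We follow \cite{HP}. Let $Y$ be a closed, orientable, irreducible 3-manifold, let $F\subset Y$ be a closed, connected, orientable surface, and let $\pi(K)$ be a link diagram on $F$.

The \emph{edge representativity} $e(\pi(K),F)$ is the least number of points in which an essential curve on $F$, transverse to the diagram, meets it. The \emph{representativity} $r(\pi(K),F)$ is the same minimum over boundaries of compressing disks for $F$. An empty minimum is $\infty$. The diagram is \emph{weakly prime} if every inessential simple closed curve that meets it twice bounds a disk in which the diagram is a single embedded arc.

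\begin{defn}
The diagram is \emph{weakly generalized alternating} if it has a crossing, is alternating, weakly prime and checkerboard colorable, and has $r(\pi(K),F)\ge4$.
\end{defn}

It is \emph{weakly twist reduced} if, whenever an inessential simple closed curve meets it only at two crossings, passing between opposite regions at each, those crossings are joined by a string of bigons. We will use the following criterion.

\begin{thm}[Theorem 1.1 of \cite{HP}]\label{thm:hp}
Let $\pi(K)$ be weakly generalized alternating on a surface $F$ of positive genus. If $Y\setminus N(F)$ is atoroidal, all regions are disks, and $r(\pi(K),F)>4$, then $Y\setminus K$ is hyperbolic.
\end{thm}

\subsection{Chunks and Walls}
Assume that the regions are disks, and color them black and white. The two checkerboard surfaces intersect in the crossing arcs, which cut them into \emph{faces}, one for each region. A face is an ideal polygon. Its sides are the crossing arcs at the corners of the region, and its ideal vertices are the strands along the edges of the region.

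By \cite[Proposition 3.1]{HP}, the faces cut $Y\setminus K$ into pieces homeomorphic to the components of $Y\setminus N(F)$, with finitely many ideal vertices removed. Their boundary consists of an \emph{upper} and a \emph{lower} copy of $F$. Each copy carries the diagram graph, with an ideal vertex at each crossing, and each face appears as its region. The crossing arc at $v$ appears in one copy as two opposite edges at $v$, and in the other copy as the other two edges at $v$. Thus the two pictures of a face differ by a rotation through one step.

Now let $Y\setminus K=\bH^3/\Gamma$. In $\bH^3$, the components of the preimages of the pieces are \emph{chunks}, and those of the checkerboard surfaces are \emph{walls}. We keep the word face for a lifted face, and call a lifted crossing arc an \emph{arc}.

\subsection{Cusps and Lengths}
For each parabolic point $w$, let $\mu_w\in\Gamma$ be a meridian fixing $w$. Let $H_w$ be the horoball at $w$ on whose boundary $\mu_w$ translates by $1$. By Shimizu's lemma these horoballs have disjoint interiors.

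An arc $e$ has distinct endpoints $w,u$ (Lemma \ref{lem:flat}). Its \emph{length} is $d(H_w,H_u)$, and $x_e$ denotes the point of the geodesic from $w$ to $u$ halfway between these horoballs. For a knot in $S^3$, the meridian has length at most $6$ on the maximal cusp \cite{Ag,Lac2}. Measuring with respect to the maximal cusp therefore decreases lengths by at most $2\log 6$, so the choice does not matter in Theorem \ref{thm:long}.

Each wall $V$ is a union of faces, glued in the pattern of a tree (Section 4). Replace each face with $q\ge3$ sides by a regular ideal $q$-gon, and collapse each bigon to a geodesic. Glue so as to match the midpoints of the sides, that is, the points nearest the centers of the polygons. Write $y_e$ for the midpoint corresponding to an arc $e\subset V$. Midpoints of adjacent sides are joined by horocyclic arcs of length $2\cos(\pi/q)$, and these fit together into complete horocycles. The result is a copy $\Sigma_V$ of $\bH^2$, the universal cover in Theorem \ref{thm:qf}.

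The following proposition contains the precise form of Theorem \ref{thm:qf}. A map is a \emph{$C$-quasi-isometric embedding} if it sends points at distance $d$ to points at distance between $d/C-C$ and $Cd+C$.

\begin{prop}\label{prop:main}
For an $(n,\ell)$-bounded projection:
\begin{enumerate}
\item If $e$ and $e'$ are sides of a common face, then $d(x_e,x_{e'})\le C$.
\item A ball of radius $\rho$ contains $x_e$ for at most $Ce^{2\rho}$ arcs $e$.
\item For each wall $V$ there is a $C$-quasi-isometric embedding $\iota\colon\Sigma_V\to\bH^3$, with the same limit set as $V$, such that $\iota(y_e)=x_e$ for every arc $e\subset V$.
\end{enumerate}
\end{prop}

Parts (1) and (2) are proved in Section 5, and part (3) in Section 6.

\section{Knots with Long Crossing Arcs}

We now assume Proposition \ref{prop:main} and prove Theorem \ref{thm:long}. We construct a knot $K_k$ for each integer $k\ge1$.

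\subsection{A Tree of Crossings}
Tile $\bH^2$ by regular right-angled 15-gons and color the tiles black and white. The coloring and the orientation make the 1-skeleton an alternating diagram.

Given a tile $T$ with a vertex $v$, number its vertices $0,\dots,14$ starting at $v$. The \emph{children} of $(v,T)$ are the vertices $3,6,9,12$. For a child $v'$, let $U(v')$ be the union of the two open half-planes that miss $T$ and are bounded by the lines of the tiling through $v'$. Non-adjacent sides of a right-angled polygon lie on disjoint lines. Hence the four sets $U(v')$ have disjoint closures, and they lie in the open quadrant at $v$ that contains the interior of $T$.

Start with a \emph{root} vertex, of depth $0$, and take its children in all four tiles around it. At each child, take its children in the three tiles other than the one it came from. Stop at depth $k$, and call the vertices of depth $k$ \emph{terminal}. Call a tile \emph{used} if we took children in it. By the nesting of the sets $U(v)$, no tile or vertex is obtained twice. Moreover, the sets $U(v)$ with $v$ terminal are pairwise disjoint and miss the used tiles. There are $16\cdot12^{k-1}$ terminal vertices.

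Mark $4^{k-i}$ points on the crossing arc at each vertex of depth $i$. The face of a used tile has one side with $4^{k-i}$ marked points, for some $i<k$, and four sides with $4^{k-i-1}$ points each. Join the points on the first side to the points on the other four by disjoint chords. The union of all the chords consists of $4^k$ disjoint trees, one through each marked point at the root. We call them \emph{leaves}. Each terminal crossing carries an endpoint of exactly one leaf.

Draw the chords in the upper copy of the diagram. At a non-terminal crossing of the tree, each of the two edges representing the crossing arc lies between two used tiles, and the chords in these tiles meet it in the same points. So the chords join up into disjoint embedded paths, the \emph{upper paths}. One upper path ends on an edge at each terminal vertex. In the same way we obtain disjoint \emph{lower paths}. Upper paths may cross lower paths.

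A leaf can be thickened to a disk transverse to the faces. Its endpoints divide the boundary of this disk into copies of its upper and lower paths. Thus:
\begin{equation}\label{eq:cycle}
\text{the paths of a leaf join all its terminal crossings in a single cycle.}
\end{equation}

\subsection{The Knot}
For each terminal $v$, choose tiles $T^+(v)$ and $T^-(v)$ whose neighborhoods of radius $10$ in the dual graph are disjoint and lie in $U(v)$. Prolong the upper path at $v$ inside $U(v)$ until it reaches $T^+(v)$, avoiding the neighborhood of $T^-(v)$. Prolong the lower path to $T^-(v)$ in the same way. We make congruent choices at all terminal vertices, so the number of edges crossed by a prolongation is bounded independently of $k$.

The reflection group of the tiling is residually finite. It therefore has a torsion-free normal subgroup of finite index, preserving orientation and colors, with the following two properties. A disk containing everything chosen so far embeds in the quotient surface $F_0$, and every closed curve on $F_0$ that crosses at most four edges is null-homotopic. In a right-angled tiling, a non-backtracking closed walk of length at most four in the dual graph goes around a vertex. So the diagram on $F_0$ satisfies:
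\begin{equation}\label{eq:girth}
\begin{gathered}
\text{every embedded cycle of length at most four in the dual graph}\\
\text{is the 4-cycle around a crossing.}
\end{gathered}
\end{equation}

Embed $F_0$ in $S^3$ as a Heegaard surface. Push the interior of each prolonged upper path slightly to the upper side, and attach a tube to $F_0$ along it. The feet of this tube are small disk neighborhoods of the two tiles $T^+(v)$ at its ends, and these disks are removed. Do the same on the lower side for the lower paths. The paths on each side are disjoint, so these moves are stabilizations, and the result is a Heegaard surface $F$.

Thirty edges of the diagram arrive at each foot. Continue them as parallel strands over the tube, turning less than once around it, so that the colors match. We obtain a checkerboard colored 4-valent graph on $F$, and so an alternating diagram which is unchanged near the tree. Its regions are disks with between $15$ and $28$ sides.

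\begin{lem}\label{lem:girth}
The diagram on $F$ satisfies \eqref{eq:girth}.
\end{lem}

\begin{proof}
Each removed tile is surrounded by a ring of thirty tiles. The new dual graph is obtained by deleting the removed tiles and identifying their rings in pairs. A tile together with its ring is convex in the dual graph of the tiling. So a path that leaves a ring and returns to a different point of it has length at least three. A path between two different rings of $F_0$ has length greater than four.

An embedded cycle of length at most four that meets a ring therefore leaves it exactly once, and returns on the same side of the identification. So every such cycle comes from $F_0$, where it surrounds a crossing that was not removed.
\end{proof}

Next we make the link a knot. If it is not one, fix a component, and call a crossing \emph{mixed} if exactly one of its strands belongs to that component. Mixed crossings exist, and every region has an even number of mixed corners. Suppose all of them were vertices of our tree, and take one, $v$, of greatest depth. Consider the tile at $v$ opposite the one it came from, or any tile at $v$ if $v$ is the root. Its only other tree vertices are children of $v$. So it has exactly one mixed corner, which is impossible.

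Hence some mixed crossing is not in the tree. Replace it by an alternating string of two crossings. This merges two components, and the new crossings are never mixed again. Repeating this, we obtain a knot $K_k$ whose regions have at most $56$ sides.

\begin{lem}
The knot $K_k$ is hyperbolic and satisfies (1) and (2) of Theorem \ref{thm:long}.
\end{lem}

\begin{proof}
Each replacement adds to the dual graph a path of length two across a 4-cycle. By Lemma \ref{lem:girth}, the final dual graph has no double edges, and all its closed walks of length at most four are null-homotopic in $F$. It is bipartite, so the diagram is weakly prime and $r\ge e\ge6$.

Suppose that, before the replacements, regions $A$ and $B$ are opposite at crossings $v$ and $v'$. Choose distinct regions $G$ at $v$ and $G'$ at $v'$ of the other color. By \eqref{eq:girth} the cycle $A,G,B,G'$ surrounds a crossing. Since $G$ and $G'$ are not bigons, that crossing equals both $v$ and $v'$. After the replacements, two regions are thus opposite at two crossings only along one of the new bigons. So the diagram is weakly twist reduced.

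Finally, handlebodies are atoroidal, so Theorem \ref{thm:hp} applies.
\end{proof}

\subsection{The Length Estimate}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Suppose that for some $\ell$ all the projections $\pi(K_k)$ are $(56,\ell)$-bounded. Then the constants in Proposition \ref{prop:main} are independent of $k$.

The used faces are glued along the crossing arcs of the tree in a simply connected pattern, so we can lift them to $\bH^3$. For a vertex $v$ of the tree, let $x_v$ be the point $x_e$ of its lifted arc. Work in the ball model, with the point of the root at the origin $o$, and set
\[
s(v)=e^{-d(o,x_v)}.
\]
By Proposition \ref{prop:main}(1), every $x_v$ lies within $Ck$ of $o$. By Proposition \ref{prop:main}(2), each spherical shell of width one contributes at most $C$ to $\sum s(v)^2$. Hence $\sum s(v)^2\le Ck$, and the Cauchy--Schwarz inequality gives
\[
\sum_{v\text{ terminal}}s(v)\le C\sqrt{k}\;12^{k/2}.
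\]
The terminal vertices are divided among $4^k$ leaves. So there is a leaf $L$ with
\begin{equation}\label{eq:small}
\sum_{v\text{ terminal in }L}s(v)\le C\sqrt{k}\,\bigl(\sqrt3/2\bigr)^{k}.
\end{equation}

Consider an upper path, joining terminal crossings $v$ and $v'$. There is another path on $F$ with the same endpoints, which follows one prolongation, passes over the tube, and returns along the other prolongation. It crosses a number of edges that is bounded independently of $k$. The disk beneath the tube shows that the two paths are homotopic, relative to their endpoints, in the upper handlebody. They therefore lift to paths with the same endpoints in the boundary of one chunk. Applying Proposition \ref{prop:main}(1) along the short path gives $d(x_v,x_{v'})\le C$. The same holds for lower paths.

In the Euclidean metric of the ball, this implies $|x_v-x_{v'}|\le Cs(v)$. By \eqref{eq:cycle} and \eqref{eq:small}, the set of points $x_v$ with $v$ terminal in $L$ has Euclidean diameter tending to zero as $k\to\infty$.

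On the other hand, follow $L$ from the root into the two black faces, and at each later crossing continue into the opposite face. We obtain arcs $e_{-k},\dots,e_k$ in a single wall $V$, with $e_0$ at the root and $e_{\pm k}$ terminal in $L$. Consecutive arcs are non-adjacent sides of a face. In $\Sigma_V$ they are thus geodesics at distance at least $1/C$, and each separates its predecessors from its successors. By Proposition \ref{prop:main}(1) and (3), the points $x_{e_i}$ form a quasigeodesic through $o$, with constants independent of $k$.

By the stability of quasigeodesics \cite[III.H.1.7]{BH}, the geodesic from $x_{e_{-k}}$ to $x_{e_k}$ passes within $C$ of $o$. Its endpoints leave every compact set as $k\to\infty$, so their Euclidean distance stays bounded away from zero. This is a contradiction.
\end{proof}

\section{The Dual Square Complex}

For the rest of the paper, $\pi(K)$ is $(n,\ell)$-bounded. This section is combinatorial and does not use $\ell$.

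Weak primeness and $e(\pi(K),F)>2$ imply that the four regions at a crossing are distinct, and that two regions share at most one edge. A failure of either statement would give a nontrivial curve meeting the diagram twice. Also, a string of bigons cannot close up. Since the regions are disks, it would be the standard diagram of a $(2,q)$-torus link on a sphere, which is not hyperbolic. So a string of bigons has at most $n$ crossings.

Let $\cD$ be the square complex with a vertex for each chunk, an edge for each face and a square for each arc. It is simply connected, since a loop in $\cD$ gives a loop in $\bH^3$, whose null-homotopy can be put in general position with respect to the walls. The link of a vertex covers the dual graph of the diagram, so it is bipartite and has no double edges. Hence $\cD$ is CAT(0). Its hyperplanes correspond to the walls.

We use the following standard facts about CAT(0) cube complexes \cite{Sag,BH}. Hyperplanes are simply connected and have convex carriers. The distance between two vertices in the 1-skeleton is the number of hyperplanes separating them. Disjoint convex subcomplexes are separated by a hyperplane, and a hyperplane that crosses two intersecting convex subcomplexes crosses their intersection. Two edges at a vertex whose hyperplanes cross span a square.

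In particular, a wall is a tree of faces, hence a plane. Cutting $\bH^3$ along the black walls and then along the white faces, van Kampen's theorem shows that the chunks are simply connected.

For each wall $V$ and chunk $P$ there is a unique face of $V$ nearest to $P$, called the \emph{gate} of $P$. The distance in $V$ between the gates of $P$ and $P'$ is the number of walls that cross $V$ and separate $P$ from $P'$. We write $d_{\cD}(e,e')$ for the least distance between a chunk containing the arc $e$ and a chunk containing $e'$.

The walls cut a small horosphere at $w$ into quadrilaterals, four at each vertex, so they form a square grid. Let $E_w$ be the dual grid. Its squares correspond to the ends of arcs at $w$. The meridian $\mu_w$ shifts each of the two families of grid lines by one, since it meets each checkerboard surface once.

\begin{lem}\label{lem:flat}
The grid $E_w$ embeds in $\cD$ as a convex subcomplex. In particular, distinct ideal vertices of a chunk are distinct parabolic points, and each arc has distinct endpoints.
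\end{lem}

\begin{proof}
The four faces at an ideal vertex are distinct. So the link of a vertex of $E_w$ maps to an embedded 4-cycle, which has no diagonals because links are bipartite. Thus $E_w\to\cD$ is a local isometry, and hence a convex embedding.
\end{proof}

The next lemma is a quantitative form of the absence of accidental parabolics. Its proof uses the familiar comparison of squares on the two sides of a face, as in \cite{Lac,FKP,HP}.

\begin{lem}\label{lem:ladder}
A wall that does not cross $E_w$ crosses at most $n+1$ of the walls that cross $E_w$.
\end{lem}

\begin{proof}
Say the wall $V$ is black. The white walls of $E_w$ that it crosses are consecutive; let $W_0,\dots,W_k$ be consecutive ones among them. A wall that separates the carrier of $V$ from $E_w$ also crosses every $W_i$. Replacing $V$ by such walls as long as possible, we may assume that its carrier meets $E_w$. The intersection is crossed by every $W_i$, so it contains a straight segment of the grid, dual to faces $A_i\subset W_i$.

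For $1\le i\le k$, let $P_i$ be the chunk between $A_{i-1}$ and $A_i$. These two faces are opposite at the ideal vertex $w$ of $P_i$, which lies over a crossing $c_i$. The crossings $c_1,\dots,c_k$ are consecutive along the link. Moreover $P_i$ has a face $G_i\subset V$ adjacent to both $A_{i-1}$ and $A_i$, along sides that do not end at $w$. Use the same letters for the corresponding regions.

Let $\gamma_i$ be the simple closed curve on $F$ that runs through $c_i$, $A_i$, $G_i$ and $A_{i-1}$. After a small perturbation it meets the diagram four times. It lifts to a loop in the boundary of the simply connected chunk $P_i$. By Dehn's lemma and $r(\pi(K),F)>4$, it is inessential in $F$.

In the region $A_i$, the curve $\gamma_i$ joins a vertex to an edge not containing that vertex, and $\gamma_{i+1}$ is the same chord rotated by one step. These chords cross exactly once. Since $\gamma_i$ separates $F$, the curves meet again. We have $c_i\ne c_{i+1}$, and the regions $G_i$ and $G_{i+1}$ are distinct because they meet $A_i$ in different edges. So the regions $A_{i-1}$ and $A_{i+1}$ coincide.

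The black region along the edge from $c_i$ to $c_{i+1}$ is adjacent to this white region at both crossings. As they share only one edge, the black region is a bigon. Thus $c_1,\dots,c_k$ are consecutive crossings in a string of bigons, and $k\le n$.
\end{proof}

For diagrams on the sphere, a sharper description of homotopic crossing arcs than the following is given in \cite{LP2}.

\begin{lem}\label{lem:overlap}
Let $w$ and $u$ be the endpoints of an arc. At most $n+1$ walls of each color cross both $E_w$ and $E_u$, and at most $n+1$ arcs join $w$ to $u$.
\end{lem}

\begin{proof}
The intersection $E_w\cap E_u$ is convex in the grid, so it is a product of two intervals. It cannot contain all four squares at a vertex. Otherwise two ideal vertices of a chunk would be joined by four edges, and the diagram would be that of the Hopf link. So exactly one wall of some color, say black, crosses both grids. Any other black wall of $E_u$ misses $E_w$ and crosses all the common white walls. Now apply Lemma \ref{lem:ladder}.
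\end{pro of}

\section{Straightened Walls}

We first prove the upper bounds on lengths. We then straighten the walls, and show that counting straightened walls bounds distances from below.

\subsection{Bounded Geometry}

\begin{proof}[Proof of Proposition \ref{prop:main}(1) and (2)]
Let a face have ideal vertices $w_1,\dots,w_q$. In the upper half-space model, put $w_1$ at $\infty$ and $\partial H_{w_1}$ at height $1$. The other horoballs have Euclidean diameters $\delta_i\le1$. For $2\le i<q$,
\[
|w_i-w_{i+1}|=\sqrt{\delta_i\delta_{i+1}}\;e^{d(H_{w_i},H_{w_{i+1}})/2}\le e^{\ell/2}.
\]
So the geodesics corresponding to the two sides at $w_1$ meet $\partial H_{w_1}$ at most $ne^{\ell/2}$ apart. The same holds at every vertex, and (1) follows.

If $x_e$ lies in a given unit ball, the horoballs at both ends of $e$ come within $\ell+1$ of its center. By volume, at most $C$ disjoint horoballs can do so. Lemma \ref{lem:overlap} bounds the number of arcs joining each pair. This proves (2) for $\rho\le1$, and in general we cover the ball by $Ce^{2\rho}$ unit balls.
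\end{proof}

Let $H'_w\subset H_w$ be the horoball at depth $\ell+1$, and let $X$ be the complement in $\bH^3$ of the interiors of all the $H'_w$. These horoballs are at least $2$ apart. The geodesic of an arc $e$ lies in $X$ between the two horoballs at its ends, which it meets at its two \emph{feet}.

Every point of $\partial H'_w$ is within $C$ of a foot. Indeed, by the proof above, any two feet on $\partial H'_w$ are joined by a chain of feet with steps at most $C$. The set of feet is invariant under the rank two stabilizer of $w$, and $\mu_w$ translates by less than $1$.

Isotope the checkerboard surfaces so that the walls are vertical in each $H'_w$. Define an equivariant, piecewise smooth map $g$ from the union of the walls to $\bH^3$ as follows. Send each arc to its geodesic. Send each component of the intersection of a face with a horosphere $\partial H'_w$ to the Euclidean segment between the corresponding feet, and extend vertically into $H'_w$. Extend over the remaining compact part of each face by geodesic coning from a boundary point.

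The image of the compact part of a face has diameter at most $C$. By Proposition \ref{prop:main}(2), for each fixed radius $\rho$:
\begin{equation}\label{eq:density}
\begin{gathered}
\text{a ball of radius $\rho$ centered in $X$ meets $g(V)$}\\
\text{for at most $C(n,\ell,\rho)$ walls $V$.}
\end{gathered}
\end{equation}

\subsection{Apparent Sides}
The surfaces $g(V)$ need not be embedded or disjoint, but they still separate homologically. Join the inclusion of $V$ to $g|_V$ by the geodesic homotopy. Its tracks have bounded length, with a bound that may depend on the link. So the homotopy is proper, and each point lies in its image for only finitely many $V$.

Let $U$ be one of the two closed half-spaces bounded by $V$. Together with the homotopy, it gives a proper map
\[
U\cup_V\bigl(V\times[0,1]\bigr)\longrightarrow\bH^3
\]
from a 3-manifold whose boundary is sent to $g(V)$. The mod $2$ degree over a point $x\notin g(V)$ is locally constant in $x$. The degrees for the two half-spaces add up to $1$, since the homotopy is counted twice. Call the half-space of degree $1$ the \emph{apparent side} of $x$. It is the true side of $x$ for all but finitely many walls.

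For a chunk $P$ and a point $x$ lying on no $g(V)$, let $Z(x,P)$ be the set of walls for which the apparent side of $x$ does not contain $P$. This set is finite, and $\gamma Z(x,P)=Z(\gamma x,\gamma P)$ for $\gamma\in\Gamma$. The key point is that its size is uniformly bounded near a crossing arc, although we have no uniform control of the homotopy.

\begin{lem}\label{lem:Z}
If $P$ contains the arc $e$ and $d(x,x_e)\le1$, then $|Z(x,P)|\le C$.
\end{lem}

\begin{proof}
Write $Z=Z(x,P)$, and let $w,u$ be the endpoints of $e$. Let $\mu$ be $\mu_w$ or $\mu_u$. Since $x$ is within $\ell/2+1$ of both $H_w$ and $H_u$, we have $d(x,\mu x)\le C$. By \eqref{eq:density}, the apparent sides of $x$ and $\mu x$ differ for at most $C$ walls. Exactly two walls separate $P$ from $\mu P$. Hence
\[
|Z\setminus\mu Z|\le C.
\]

The black walls are disjoint, so they are the edges of a dual tree. On this tree, $\mu_w$ translates by one along the line $L_w$ formed by the black walls of $E_w$. Likewise $\mu_u$ translates by one along $L_u$. By Lemma \ref{lem:overlap}, $I=L_w\cap L_u$ is a nonempty segment of length at most $n+1$. For each edge of the tree, the nearest point projection of its midpoint to at least one of the two lines lies in $I$.

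Every $\langle\mu_w\rangle$-orbit of edges is infinite. So an orbit that meets the finite set $Z$ contains an element of $Z\setminus\mu_wZ$, and at most $C$ orbits meet $Z$. Each orbit contains at most $n+2$ edges whose projection to $L_w$ lies in $I$. The same holds for $\mu_u$. Thus $Z$ contains at most $2(n+2)C$ black walls. The white walls are counted in the same way.
\end{proof}

\begin{prop}\label{prop:count}
If a path from $x_e$ to $x_{e'}$ meets $g(V)$ for only $m$ walls $V$, then $d_{\cD}(e,e')\le m+C$. In particular, if these points are joined by a path of length $t$ in $X$, then
\[
d_{\cD}(e,e')\le C(t+1).
\]
\end{prop}

\begin{proof}
Extend the path slightly so that its endpoints $x,x'$ lie on no $g(V)$. By \eqref{eq:density}, this adds at most $C$ walls. Choose chunks $P\supset e$ and $P'\supset e'$. A wall that separates $P$ from $P'$ lies in $Z(x,P)$ or $Z(x',P')$, or else gives $x$ and $x'$ different apparent sides. In the last case its image meets the path. Lemma \ref{lem:Z} now gives the first claim, and \eqref{eq:density} gives the second.
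\end{proof}

\section{Completing the Proof of Theorem \ref{thm:qf}}

Fix a wall $V$. The horocycles through the points $y_e$ bound horodisks in $\Sigma_V$ with disjoint interiors. There is one for each $w$ such that $V$ crosses $E_w$, and we call these $w$ the \emph{cusps of $V$}. Strings of bigons have bounded length, so distance along one of these horocycles is comparable, up to additive and multiplicative constants $C$, to the number of faces crossed. Every point outside the horodisks is within $C$ of some $y_e$.

Define $\iota\colon\Sigma_V\to\bH^3$ as follows. Outside the open horodisks, choose a nearest $y_e$ and map to $x_e$. For a point at depth $t$ in the horodisk at $w$, project it to the horocycle and choose a nearest $y_e$ on the horocycle. Map it to the point at distance $t$ from $x_e$ in the direction of $w$. Arcs identified by collapsing bigons have the same geodesic, so $\iota(y_e)=x_e$.

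We will use the formula
\begin{equation}\label{eq:cosh}
\cosh d=1+\frac{s^2+(h-h')^2}{2hh'}
\end{equation}
for the distance between points at heights $h,h'$ and horizontal distance $s$. When $h,h'\ge1$, replacing $s$ by $C(s+1)$ increases $d$ by a bounded amount.

Together with the estimates of Section 5.1, this shows that $\iota$ sends points at distance at most $1$ to points at distance at most $C$. Hence
\[
d(\iota y,\iota y')\le C\bigl(d(y,y')+1\bigr).
\]
For the reverse inequality we use gates. For any arc $e$, let $e^V$ be a side of the gate in $V$ of a chunk containing $e$. Different choices move $y_{e^V}$ by at most $C$.

\begin{lem}\label{lem:retract}
For all $y,y'\in\Sigma_V$ and all arcs $e$,
\[
d(y,y')\le C\bigl(d(\iota y,\iota y')+1\bigr)
\quad\text{and}\quad
d(y_{e^V},y')\le C\bigl(d(x_e,\iota y')+1\bigr).
\]
\end{lem}

\begin{proof}
We assign a point $p(z)\in\Sigma_V$ to certain points $z\in\bH^3$. If $z\in X$ is joined to some $x_e$ by a path of length at most $C$ in $X$, put $p(z)=y_{e^V}$. With $C$ large enough, this applies to all points of the horospheres $\partial H'_w$ and of $\iota(\Sigma_V)\cap X$. Passing to gates does not increase distances. So by Proposition \ref{prop:count}, $p$ is well defined up to distance $C$, and
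\begin{equation}\label{eq:p}
d(p(z),p(z'))\le C\bigl(d(z,z')+1\bigr)
\end{equation}
whenever $p(z)$ and $p(z')$ are defined and the geodesic $[z,z']$ lies in $X$.

Suppose $w$ is not a cusp of $V$. By Lemma \ref{lem:ladder}, the gates of all chunks in $E_w$ are within $n+1$ of each other. So \eqref{eq:p} holds for $z,z'\in\partial H'_w$.

Suppose $w$ is a cusp of $V$. A chunk in $E_w$ can be joined to $V$ within the grid by crossing only walls parallel to $V$. Its gate therefore has $w$ as an ideal vertex. After a bounded adjustment, $p$ maps $\partial H'_w$ into the horocycle at $w$. By Proposition \ref{prop:count}, points at horospherical distance $s$ go to points at horocyclic distance at most $C(s+1)$. Extend $p$ vertically over $H'_w$, preserving depth. By \eqref{eq:cosh}, inequality \eqref{eq:p} holds for all $z,z'\in H'_w$.

Now $p$ is defined on all of $\iota(\Sigma_V)$, and $d(p(\iota y),y)\le C$. Take the geodesic from $\iota y$, or from $x_e$, to $\iota y'$, and let $d$ be its length. Cut it where it crosses the horospheres $\partial H'_w$. The horoballs are convex and at least $2$ apart, so there are at most $d+3$ pieces. Inequality \eqref{eq:p} holds for each piece, and summing proves both claims.
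\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(3) and Theorem \ref{thm:qf}]
We have shown that $\iota$ is a $C$-quasi-isometric embedding. There are finitely many orbits of faces, and both $V$ and $\iota$ are vertical in the cusps. So $V$ and $\iota(\Sigma_V)$ are at finite Hausdorff distance and have the same limit set. The boundary map of a quasi-isometric embedding $\bH^2\to\bH^3$ is quasi-M\"obius, with distortion depending only on the constants of the embedding. The limit set is therefore a $C$-quasicircle.
\end{proof}

\subsection{Cusps and Short Geodesics}

\begin{proof}[Proof of Corollary \ref{cor:cusp}]
Let $w$ be a parabolic point of $J$, and let an arc $e$ join $w$ to $u$. The distinct horoballs $H_w$ and $\mu_uH_w$ are at most $2\ell+1$ apart. So lengths on the maximal cusp of $J$ and on $\partial H'_w$ differ by a factor of at most $C$.

An element $\gamma$ representing $\sigma$ translates the grid $E_w$ by $(\pm a,\pm b)$. Adjacent feet are at most $C$ apart, so its translation length on $\partial H'_w$ is at most $C(a+b)$. By convexity, $d_{\cD}(e,\gamma^je)\ge j(a+b)-2$. Apply Proposition \ref{prop:count} and let $j\to\infty$ to see that the translation length is at least $(a+b)/C$.

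Thus the linear map that conjugates the action on the grid to the action on the horosphere is $C$-bilipschitz. The quotient of $E_w$ has $c$ vertices, one for each passage of $J$ through a crossing, so it has area $c$. The volume of a cusp is half the area of its boundary, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:short}]
Let $\gamma$ represent a closed geodesic of length $\lambda<1$. Its axis lies in $X$, since a closed geodesic that enters the image of $H'_w$ must also leave the interior of the image of $H_w$. Proposition \ref{prop:count} gives
\[
\limsup_{j\to\infty} d_{\cD}(e,\gamma^je)/j\le C\lambda .
\]
An isometry of a simplicial tree with unbounded orbits translates by at least $1$. So if $C\lambda<1$, then $\gamma$ has bounded orbits in both the black and the white dual tree, and hence in $\cD$. It fixes a point of this CAT(0) complex. Faces and arcs have trivial stabilizers, so $\gamma$ preserves a chunk, which is the first claim. When $F=S^2$, hyperbolicity forces both sides of $F$ to be balls, so chunks also have trivial stabilizers.
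\end{proof}

\section{Distances for Diagrams on the Sphere}

Assume now that $F=S^2$, so that chunks are ideal polyhedra. The two sides of a wall accumulate on the two closed disks bounded by its limit set; see \cite[Section 3]{SS}. Fix a chunk $P$. For each face $A$ of $P$, let $\Omega_A$ be the disk on the far side of the wall of $A$. These finitely many disks cover the sphere, since $P$ accumulates only at its ideal vertices. Disks of the same color have disjoint interiors.

By Theorem \ref{thm:qf}, each $\Omega_A$ is a $C$-quasidisk. We use two standard consequences. First, if $e$ is a side of $A$, then $\Omega_A$ contains a round disk of visual radius $1/C$ as seen from $x_e$, because its boundary contains the two endpoints of $e$. Second, $\Omega_A$ is \emph{fat} \cite{Sch}: a Euclidean disk that is centered in $\Omega_A$ and does not contain it has at least $1/C$ of its area in $\Omega_A$.

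\begin{lem}\label{lem:touch}
If $\Omega_A$ meets $\Omega_{A'}$, then $A$ and $A'$ are at distance at most two in the dual graph of the diagram.
\end{lem}

\begin{proof}
We may assume that $A\ne A'$. Let $V,V'$ be their walls. If these cross, the faces are adjacent. Otherwise the far half-spaces are disjoint, so the limit sets of $V$ and $V'$ share a point $\xi$.

We claim that some wall crosses both $V$ and $V'$. If they share a cusp $w$, a wall of $E_w$ does so. If not, a ray to $\xi$ stays at bounded distance from both quasi-isometrically embedded planes, and so has bounded depth in the horoballs. Proposition \ref{prop:count} then gives infinitely many arcs of $V$ at bounded distance from $V'$ in $\cD$. If no wall crossed both, all chunks along $V'$ would have the same gate in $V$, and these arcs would all be near that gate. Only finitely many are, so the claim holds.

Choose a wall $W$ crossing both that is nearest to $P$. A wall separating $P$ from $W$ would also cross both. So $W$ contains a face of $P$, and this face is adjacent to $A$ and $A'$.
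\end{proof}

The next argument is the usual comparison of discrete and continuous extremal length, as in \cite{RS,HS}.

\begin{lem}\label{lem:resist}
Let $e,e'$ be arcs of $P$, lying over crossings $v,v'$. Put $d=d(x_e,x_{e'})$ and $R=R(v,v')$. Then $d\le C(R+1)$ and $R\le C(d+1)$.
\end{lem}

\begin{proof}
For each crossing $c$, choose an arc of $P$ over it, and let $x_c$ be its midpoint. Visual measures from points at distance $t$ differ by a factor of at most $e^{2t}$. So if this arc is a side of the black face $A$, then $\Omega_A$ has measure at least $e^{-2d(o,x_c)}/C$ from any point $o$. Each face has at most $n$ sides, so
\begin{equation}\label{eq:packing}
\sum_c e^{-2d(o,x_c)}\le C\qquad\text{for all }o\in\bH^3 .
\end{equation}

Let $h(c)\in[0,d]$ be the position of the point of $[x_e,x_{e'}]$ nearest to $x_c$, and let $\rho(c)$ be the distance between them. For adjacent crossings, $|h(c)-h(c')|\le Ce^{-\rho(c)}$. Sum \eqref{eq:packing} over points $o$ at unit spacing along the segment. This shows that $h$ has Dirichlet energy at most $C(d+1)$. Since $h(v')-h(v)\ge d-C$, the Dirichlet principle \cite{LyP} gives $d\le C(R+1)$.

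For the other inequality, choose faces $A\supset e$ and $A'\supset e'$ of $P$. Choose round disks in $\Omega_A$ and $\Omega_{A'}$ of visual radius $1/C$ from $x_e$ and $x_{e'}$ respectively. If they meet, Lemma \ref{lem:touch} gives $R\le C$. Otherwise normalize them to be $\{|z|\le1\}$ and $\{|z|\ge e^L\}$, where $L\le d+C$.

For each face $B$ whose disk meets the annulus $1\le|z|\le e^L$, choose a point $z_B$ of the intersection and put $p_B=\min\{1,\operatorname{diam}(\Omega_B)/|z_B|\}$. A uniformly random radial segment of the annulus meets $\Omega_B$ with probability at most $Cp_B$. Apply fatness to the disk of radius $p_B|z_B|/3$ about $z_B$. We get
\[
\sum_B p_B^2\le C\int_{1/2\le|z|\le2e^L}\frac{dx\,dy}{|z|^2}\le C(L+1).
\]
By Lemma \ref{lem:touch}, each radial segment gives a simple path in the diagram from $v$ to $v'$ that stays within $C$ of the faces whose disks it meets. The average of these paths is a unit flow of energy at most $C(L+1)$. Thomson's principle \cite{LyP} gives $R\le C(d+1)$.
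\end{proof}

\begin{lem}\label{lem:few}
If $d_{\cD}(e,e')\le m$, then $d_{\cG}(e,e')\le C_m\bigl(d(x_e,x_{e'})+1\bigr)$, where $C_m$ depends only on $m$, $n$ and $\ell$.
\end{lem}

\begin{proof}
The case $m=0$ is Lemma \ref{lem:resist}. Otherwise take a shortest sequence of chunks from $e$ to $e'$. Let $f$ be a side of the first face crossed, and let $V$ be the wall of that face. We may take $e^V=f$.

The endpoints of $e$ lie in one closed disk bounded by the limit set of $V$, and those of $e'$ lie in the other. So $[x_e,x_{e'}]$ meets the convex hull of this limit set, and hence passes within $C$ of some $\iota(y)$. Lemma \ref{lem:retract} gives
\[
d(x_e,x_f)\le C\bigl(d(x_e,x_{e'})+1\bigr).
\]
Apply Lemma \ref{lem:resist} to $e,f$, and induction to $f,e'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
The upper bound can be checked on each edge of $\cG$. For edges in a chunk it is Lemma \ref{lem:resist}. For edges at a cusp it follows from \eqref{eq:cosh}, since $E_w$ is convex and adjacent feet are at most $C$ apart.

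For the lower bound, let $d=d(x_e,x_{e'})$. Mark the endpoints of $[x_e,x_{e'}]$ and the points where it crosses the horospheres $\partial H'_w$. Divide the parts lying in $X$ into at most $C(d+1)$ segments of length at most one, and mark the endpoints of each segment that meets some $g(V)$. There are at most $C(d+1)$ marks. Assign to each an arc $f$ with $x_f$ within $C$ of it. Use $e$ and $e'$ at the two ends, and an arc ending at $w$ for a mark on $\partial H'_w$.

Consider consecutive marks at distance $t$, with arcs $f,f'$. If the segment between them lies in $X$, it meets at most $C$ straightened walls. Then $d_{\cD}(f,f')\le C$ by Proposition \ref{prop:count}, and Lemma \ref{lem:few} gives $d_{\cG}(f,f')\le C(t+1)$. If it lies in $H'_w$, its endpoints are at horospherical distance $2\sinh(t/2)$. Then Proposition \ref{prop:count} gives $\log(2+d_{\cD}(f,f'))\le t+C$. Summing over consecutive marks gives $d_{\cG}(e,e')\le C(d+1)$.
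\end{proof}

\end{document}
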